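\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}

\begin{document}

\title[Standard modules and their irreducible quotients]
{Standard modules and their irreducible quotients\\ for reductive $p$-adic groups}
\author{Claude}
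\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a non-archimedean local field. We give a short
proof of Solleveld's theorem that $\Gal(\C/\Q)$ permutes the standard
$\C G$-modules. It rests on one observation: the parabolic subgroups in the
Langlands classification are essentially forced by the requirement that different
inducing data yield different irreducible quotients.

We also give a local proof of the Galois invariance of essential
square-integrability, which Solleveld takes as input. For this we show that the
parameters of cuspidal Harish-Chandra $\mu$-functions have rational squares.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field of any
characteristic. The group $\Gal(\C/\Q)$ of all field automorphisms of $\C$ acts on
smooth complex $G$-representations, by extension of scalars. A class of
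representations that is stable under this action makes sense over
$\overline{\Q_\ell}$, whichever isomorphism $\overline{\Q_\ell} \cong \C$ one uses.

We are concerned with the standard $\C G$-modules. These are the representations
$I_Q^G(\tau \otimes e^\nu)$, where $Q = M U_Q$ is a parabolic subgroup,
$\tau \in \Irr(M)$ is tempered and $\nu \in \Hom(M,\R)$ is strictly positive with
respect to $Q$. They enter in the Langlands classification.

\begin{thmintro}\label{thm:A} \textup{\cite[\S VII.4]{Ren}}
\enuma{
\item A standard module has exactly one irreducible quotient.
\item Each $\pi \in \Irr(G)$ is the quotient of a standard module
$I_Q^G(\tau \otimes e^\nu)$, and $\pi$ determines $(Q,M,\tau,\nu)$ up to
$G$-conjugacy.
}
\end{thmintro}

Automorphisms of $\C$ do not respect absolute values, so they preserve neither the
temperedness of $\tau$ nor the positivity of $\nu$.

\subsection{Main results} \

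Our goal is a simple proof of the main theorem of Solleveld's paper \cite{Sol2}.

\begin{thmintro}\label{thm:B} \textup{(see Theorem \ref{thm:main})} \\
If $V$ is a standard $\C G$-module and $\gamma \in \Gal(\C/\Q)$, then
$\gamma \cdot V$ is a standard $\C G$-module.
\end{thmintro}

Let $\mc D$ be the set of $G$-conjugacy classes of pairs $(L,\delta)$, with $L$ a
Levi subgroup and $\delta \in \Irr(L)$ essentially square-integrable. For
$d = [L,\delta]$ put $E(d) = I_P^G(\delta)$, with $P$ chosen so that the absolute
value of the central character of $\delta$ is dominant. The standard modules are
the indecomposable summands of the $E(d)$. The next result characterizes the $E(d)$
without mentioning dominance.

\begin{thmintro}\label{thm:C} \textup{(see Theorem \ref{thm:rigid})} \\
For each $d = [L,\delta] \in \mc D$ choose any parabolic subgroup $P_d$ with Levi
factor $L$, and put $V(d) = I_{P_d}^G(\delta)$. If no two of the $V(d)$ have an
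irreducible quotient in common, then $V(d) \cong E(d)$ for all $d$.
\end{thmintro}

The hypothesis of Theorem \ref{thm:C} is algebraic, so Theorem \ref{thm:B} follows
as soon as $\Gal(\C/\Q)$ acts on $\mc D$. That it does is a theorem of
Kazhdan--Solleveld--Varshavsky \cite{KSV}, and of Clozel (unpublished) in
characteristic zero. We do not assume this theorem, but derive it from the
following.

\begin{thmintro}\label{thm:D} \textup{(see Theorem \ref{thm:rat})} \\
Let $q,q_*$ be the parameters in Silberger's formula for the $\mu$-function of a
cuspidal representation of a maximal Levi subgroup. Then $q q_*$ and $q / q_*$ are
rational numbers.
\end{thmintro}

This answers the question in \cite[\S 5.1]{Sol2} whether $q^2$ and $q_*^2$ are
always rational. Lusztig's conjecture on these parameters, known in most cases
\cite{SolParam,Oha}, is more precise, and we do not prove it.

\subsection{Structure of the main proof} \

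Theorem \ref{thm:C} is proven in Section \ref{sec:standard}. There is always a map
$E(d) \to V(d)$. If it is not an isomorphism, then its cokernel has a quotient that
belongs to a smaller element of $\mc D$, and induction rules that out. Theorem
\ref{thm:B} is deduced in Paragraph \ref{par:main}. A reader who accepts \cite{KSV},
as \cite{Sol2} does, can skip Section \ref{sec:mu} and Paragraph \ref{par:disc},
whose only purpose is to replace that reference.

Solleveld gives two arguments, both based on quasi-standard modules and R-groups.
The unconditional one requires formulas for $\mu$-functions and normalized
intertwining operators of non-cuspidal representations. We need none of these tools.
His other argument assumes that a numerical invariant $\mc N$ is preserved by
$\Gal(\C/\Q)$, which he reduces to the rationality of $q^2$ and $q_*^2$. That
argument is the closest precedent for Section \ref{sec:standard}: it also recognizes
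a standard module by its quotient, and it also ends by comparing lengths. The
difference is that we treat all $d \in \mc D$ together, so that no invariant has to
be preserved.

The proof in \cite{KSV} uses arithmetic lattices, limit multiplicities and close
local fields. Dawydiak \cite{Daw} found local proofs of that result and of Theorem
\ref{thm:B} for the Iwahori block of a split group and for inner forms of $GL_n$,
via the geometry of affine Hecke algebras. Our proof of Theorem \ref{thm:D} adapts
Zalesskii's argument \cite{Zal} that an idempotent in a group algebra has rational
trace, and combines it with the Plancherel formula.

\section{Notations}\label{sec:not}

$F$: non-archimedean local field, with residue field $k_F$ of characteristic $p$

$G$: group of $F$-points of a connected reductive $F$-group

$S$: maximal split torus of $G$, with Weyl group $W$

$L,M$: Levi subgroups, taken to contain $Z_G(S)$, with Weyl groups $W_L,W_M$

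$A_L$: maximal split central torus of $L$

$L^1$: subgroup generated by the compact subgroups of $L$

$X_\nr(L) = \Hom(L/L^1,\C^\times)$

$P = L U_P$: parabolic subgroup, with opposite $\bar P$

$I_P^G, r_P^G$: normalized parabolic induction and Jacquet restriction

$cc(\pi)$: central character of an irreducible representation $\pi$

$\fa^* = \Hom(Z_G(S),\R)$, with a $W$-invariant inner product

$\fa_L^* = \Hom(L,\R) \subset \fa^*$

$\nu(\pi)$: for $\pi \in \Irr(L)$, the element of $\fa_L^*$ that equals
$\log |cc(\pi)|$ on $A_L$
\medskip

We view a root $\alpha$ as the element $\log |\alpha|_F$ of $\fa^*$. Then $\fa_L^*$
is the orthogonal complement of the roots of $L$. For $\eta \in \fa^*$, let $Q(\eta)$
be the parabolic subgroup given by the roots with $\langle \alpha,\eta \rangle \geq 0$,
and let $M(\eta)$ be its Levi factor. The stabilizer of $\eta$ in $W$ is $W_{M(\eta)}$.
Thus $\nu \in \fa_M^*$ is strictly positive for $Q = M U_Q$ if and only if
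$Q = Q(\nu)$. We call $x \in \fa_M^*$ dominant for $Q$ if $Q \subset Q(x)$.

The exponents of a finite length $L$-representation $V$ are the vectors $\nu(\pi)$,
for $\pi$ a constituent of $V$. The action of $A_L$ gives a functorial decomposition
$V = \bigoplus_\eta V_\eta$ by exponents. Under parabolic induction to a larger Levi
subgroup $M$, exponents are projected orthogonally to $\fa_M^*$.

We will use the following classical facts on finite length representations, for $G$
and for its Levi subgroups. Here $P = L U_P$ and $Q = M U_Q$.

\begin{enumerate}[(F1)]
\item The Jordan--H\"older content of $I_P^G(\rho)$ depends on $(L,\rho)$ but not on
$P$ \cite[Lemma 5.4]{BDK}.
\item The functor $r_Q^G$ is exact and left adjoint to $I_Q^G$, and $r_{\bar Q}^G$ is
right adjoint to $I_Q^G$ \cite[\S VI.1, \S VI.9]{Ren}.
\item (Geometric lemma \cite[\S VI.5]{Ren}.) The representation $r_Q^G I_P^G(\rho)$
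has a filtration with subquotients
$I^M_{M \cap wP} \, r^{wL}_{wL \cap Q}(w\rho)$, for $w \in W_M \backslash W / W_L$.
\item (Casselman's criterion \cite[Proposition III.1.1]{Wal}.) A representation
$\pi \in \Irr(G)$ is essentially square-integrable if and only if
\[
\langle \lambda - \nu(\pi), x \rangle > 0
\]
for all $Q$, all exponents $\lambda$ of $r_Q^G(\pi)$ and all $Q$-dominant
$x \in \fa_M^* \setminus \fa_G^*$.
\item (Harish-Chandra \cite[Lemme III.2.3, Proposition III.4.1]{Wal}.) If
$\delta \in \Irr(L)$ is square-integrable modulo center, then $I_P^G(\delta)$ is a
direct sum of irreducible tempered representations. Every irreducible tempered
representation occurs in this way, for a unique conjugacy class of pairs $(L,\delta)$.
\end{enumerate}

In (F4) the pairing vanishes for $x \in \fa_G^*$. It suffices to test (F4) on the
exponents $\lambda = \nu(\sigma)$ with $\sigma \in \Irr(M)$ cuspidal and
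$\pi \hookrightarrow I_Q^G(\sigma)$. Indeed, any exponent comes from an irreducible
quotient of a Jacquet module, which embeds in a representation induced from a
cuspidal one.

\section{A characterization of standard modules}\label{sec:standard}

Let $d = [L,\delta] \in \mc D$, let $P$ be any parabolic subgroup with Levi factor
$L$, and write $\nu = \nu(\delta)$. Then $L \subset M(\nu)$, and we define
\begin{equation}\label{eq:E}
E(d) = I_{Q(\nu)}^G \big( I_{P \cap M(\nu)}^{M(\nu)}(\delta) \big), \qquad
\|d\| = \|\nu\| .
\end{equation}
By (F5) the inner representation is a direct sum of representations
$\tau \otimes e^\nu$, with $\tau$ irreducible and tempered. By (F1) it is therefore
independent of $P$, and $E(d)$ depends only on $d$. Induction in stages gives
$E(d) \cong I_{P'}^G(\delta)$ for $P' = (P \cap M(\nu)) U_{Q(\nu)}$. This description
of standard modules is also used in \cite{Sol1,Sol2}.

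\begin{lem}\label{lem:E}
\enuma{
\item Each $E(d)$ is a direct sum of standard modules, and each standard module is a
summand of some $E(d)$.
\item Each $\pi \in \Irr(G)$ is a quotient of $E(d)$ for exactly one $d \in \mc D$.
}
\end{lem}
\begin{proof}
We have just seen the first claim. Given a standard module
$I_Q^G(\tau \otimes e^\nu)$, (F5) provides a pair $(L,\delta_0)$ for $\tau$, unique up
to $M$-conjugacy. Then the standard module is a summand of
$E([L,\delta_0 \otimes e^\nu])$. This uniqueness and Theorem \ref{thm:A} give (b).
\end{proof}

For $\eta \in \fa^*$ we consider the exact functor
\[
R_\eta(V) = \big( r^G_{\overline{Q(\eta)}} (V) \big)_\eta
\]
on finite length $G$-representations. The next estimate is the one that underlies the
Langlands classification, compare \cite[\S XI.2]{BW}. We need it for arbitrary $P$.

\begin{lem}\label{lem:exp}
Let $V = I_P^G(\delta)$ with $\delta \in \Irr(L)$ essentially square-integrable, and
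let $\nu = \nu(\delta)$.
\enuma{
\item If $R_\eta(V) \neq 0$, then $\|\eta\| < \|\nu\|$ or $\eta \in W\nu$.
\item $R_\nu(V) \cong I_{P \cap M(\nu)}^{M(\nu)}(\delta)$.
}
\end{lem}
\begin{proof}
Write $Q = Q(\eta)$ and $M = M(\eta)$. Suppose that $\eta$ is an exponent of the
subquotient $I^M_{M \cap wP} \, r^{wL}_{wL \cap \bar Q}(w\delta)$ of $r^G_{\bar Q}(V)$
from (F3). Then $\eta$ is the projection to $\fa_M^*$ of an exponent $\lambda$ of
$r^{wL}_{wL \cap \bar Q}(w\delta)$. As $-\eta$ is dominant for $wL \cap \bar Q$, (F4)
for $w\delta$ gives
\[
\|\eta\|^2 = \langle \lambda,\eta \rangle \leq \langle w\nu,\eta \rangle,
\qquad \text{so} \qquad \|w\nu - \eta\|^2 \leq \|\nu\|^2 - \|\eta\|^2 .
\]
This proves (a). For $\eta = \nu$ it forces $w\nu = \nu$, that is, $w \in W_M$. So only
the trivial double coset contributes to $R_\nu(V)$. Since $L \subset M$, its term is
$I^M_{M \cap P}(\delta)$, which has $\nu$ as its only exponent.
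\end{proof}

\begin{lem}\label{lem:alt}
Let $d = [L,\delta] \in \mc D$ and $V = I_P^G(\delta)$. If $V \not\cong E(d)$, then $V$
has an irreducible quotient in common with some $E(d')$ with $\|d'\| < \|d\|$.
\end{lem}
\begin{proof}
Let $\nu = \nu(\delta)$. By Lemma \ref{lem:exp}.b and (F2), the inclusion of $R_\nu(V)$
in $r^G_{\overline{Q(\nu)}}(V)$ is adjoint to a $G$-homomorphism
\[
E(d) \cong I_{Q(\nu)}^G(R_\nu(V)) \longrightarrow V .
\]
Let $C$ be its cokernel. By (F1), $E(d)$ and $V$ have the same length, so $C \neq 0$.
The composition $E(d) \to C$ vanishes, hence so does the adjoint map
$R_\nu(V) \to R_\nu(C)$. That map is surjective by exactness, so $R_\nu(C) = 0$.

Let $\pi$ be an irreducible quotient of $C$. It is a quotient of some $E(d')$, say with
$d' = [L',\delta']$ and $\eta = \nu(\delta')$. By \eqref{eq:E} and (F2) we have
$R_\eta(\pi) \neq 0$, and hence $R_\eta(V) \neq 0$. If $\eta$ were in $W\nu$, then
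conjugation would give $R_\nu(\pi) \neq 0$, contrary to $R_\nu(C) = 0$. So
$\|\eta\| < \|\nu\|$ by Lemma \ref{lem:exp}.a.
\end{proof}

\begin{thm}\label{thm:rigid}
For each $d = [L,\delta] \in \mc D$, let $V(d)$ be a representation of the form
$I_{P_d}^G(\delta)$. Suppose that $V(d)$ and $V(d')$ have no common irreducible quotient
when $d \neq d'$. Then $V(d) \cong E(d)$ for all $d \in \mc D$.
\end{thm}
\begin{proof}
All constituents of $V(d)$ and of $E(d)$ have the same cuspidal support, which we call
the cuspidal support of $d$. Only finitely many irreducible representations have a given
cuspidal support, and by Lemma \ref{lem:E}.b the same then holds for elements of $\mc D$.

Suppose that the theorem fails. Among the counterexamples with one fixed cuspidal
support, take $d$ with $\|d\|$ minimal. By Lemma \ref{lem:alt}, $V(d)$ shares an
irreducible quotient with some $E(d')$ with $\|d'\| < \|d\|$. Then $d'$ has the same
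cuspidal support as $d$, so $E(d') \cong V(d')$ by minimality. This contradicts the
hypothesis.
\end{proof}

\section{Rationality of the parameters of $\mu$-functions}\label{sec:mu}

\subsection{Frobenius congruences} \

Fix a compact open subgroup $K \subset G$ and give it volume 1. For a subring
$R \subset \C$, the compactly supported $K$-biinvariant functions $G \to R$ form a
convolution ring $\mc H(G,K,R)$ with unit $1_K$.

Embed $G$ in some $GL_N(F)$, and call a prime $\ell$ good if it does not divide
$p \, |GL_N(k_F)|$. Every compact subgroup of $G$ is conjugate in $GL_N(F)$ to a
subgroup of $GL_N(\mathfrak o_F)$, so it has no open subgroup whose index is a good
prime. The next two lemmas follow the method of \cite{Zal}.

\begin{lem}\label{lem:frob}
If $\ell$ is good and $f \in \mc H(G,K,R)$, then
$f^{*\ell}(1) \equiv f(1)^\ell \bmod \ell R$.
\end{lem}
\begin{proof}
For $x = (x_i) \in (G/K)^{\Z/\ell\Z}$ put $\Phi(x) = \prod_i f(x_i^{-1} x_{i+1})$, and let
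$G_x$ be the stabilizer of $x$ for the diagonal action of $G$. Then $f^{*\ell}(1)$ is the
sum of the $\Phi(x)$ with $x_0 = K$. The function $\Phi$ is $G$-invariant and $G$ is
unimodular. The orbit of $x$ contains exactly $\mathrm{vol}(G_x)^{-1} \in \Z$ points with
$x_0 = K$. Hence
\[
f^{*\ell}(1) = \sum\nolimits_{x \in G \backslash (G/K)^{\Z/\ell\Z}}
\mathrm{vol}(G_x)^{-1} \Phi(x) .
\]
Cyclic rotation of the coordinates permutes the orbits and preserves the terms. So modulo
$\ell R$ only the orbits fixed by rotation count. For such an orbit there is a $g \in G$
with $g x_i = x_{i+1}$ for all $i$. It normalizes $G_x$, and $g^\ell \in G_x$. As $\ell$ is
good, $G_x$ cannot have index $\ell$ in the compact group $\langle g \rangle G_x$. Thus
$g \in G_x$ and $x$ is constant. The constant tuples form one orbit, which contributes
$f(1)^\ell$.
\end{proof}

\begin{lem}\label{lem:kron}
Let $c : \C \to \C$ have finite support, and put $a_n = \sum_u c(u) u^n$ for $n \geq 0$,
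with $0^0 = 1$. Suppose that the $a_n$ lie in a finitely generated subring $R \subset \C$,
and that $a_{n\ell} \equiv a_n^\ell \bmod \ell R$ for all $n \geq 0$ and all good $\ell$.
Then $c$ takes values in $\Q$.
\end{lem}
\begin{proof}
Enlarge $R$ so that it contains $u$, $c(u)$ and $(u - u')^{-1}$, for all $u \neq u'$ in the
support of $c$. The hypothesis says that
\[
\sum\nolimits_u \big( c(u)^\ell - c(u) \big) (u^\ell)^n \equiv 0 \bmod \ell R
\qquad \text{for all } n \geq 0 .
\]
The Vandermonde determinant of the $u^\ell$ is a unit modulo $\ell R$, because
$u^\ell - u'^\ell \equiv (u - u')^\ell$. So each $b = c(u)$ satisfies
$b^\ell \equiv b \bmod \ell R$ for all good $\ell$.

Suppose that $b \notin \Q$. Then there is a ring homomorphism $t : R \to \overline{\Q}$
with $t(b) \notin \Q$. Indeed, if $b$ is algebraic, any homomorphism will do. Otherwise $b$
is a nonconstant function on the variety $\mathrm{Spec}(R \otimes \Q)$, so it attains all
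but finitely many values in $\overline{\Q}$. The ring $t(R)$ lies in a finite Galois
extension of $\Q$, and it is integral at almost all primes. The congruences show that almost
all Frobenius elements of this extension fix $t(b)$. By Chebotarev's theorem $t(b) \in \Q$,
a contradiction.
\end{proof}

\subsection{Maximal Levi subgroups} \

In this paragraph $Q = M U_Q$ is a maximal proper parabolic subgroup of $G$ and
$\sigma \in \Irr(M)$ is cuspidal. Harish-Chandra's function $\mu = \mu_{G,M}$
\cite[\S V.2]{Wal} is a rational function on $X_\nr(M)\sigma$. We recall its classical
properties.

\begin{thm}\label{thm:sil}
\textup{\cite[\S 5.4.2]{Sil0}, \cite[Theorem 1.6]{Sil1}, see also \cite{FlSo}}
\enuma{
\item If $\mu(\sigma) \neq \infty$, then $I_Q^G(\sigma) \cong I_{\bar Q}^G(\sigma)$.
\item Suppose that $\mu(\sigma) = \infty$. Then $N_G(M)/M = \{1,s\}$ has order two. There
are a unitary $\sigma_0 \in X_\nr(M)\sigma$ with $s\sigma_0 \cong \sigma_0$, a nontrivial
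$h \in (M \cap G^1)/M^1 \cong \Z$ and real numbers $q > 1$, $q_* \geq 1$ with the following
property. Up to a positive constant, $\mu(\sigma_0 \otimes \chi)$ equals $\phi(\chi(h))$,
where
\[
\phi(z) = q q_* \, \frac{(1-z)(1-z^{-1})}{(1-qz)(1-qz^{-1})} \,
\frac{(1+z)(1+z^{-1})}{(1+q_* z)(1+q_* z^{-1})} .
\]
}
\end{thm}

Part (a) holds for one of two reasons. If $\nu(\sigma) \in \fa_G^*$, both representations
are semisimple and (F1) applies. Otherwise the two standard intertwining operators between
them are regular at $\sigma$, and their composition is a nonzero multiple of
$\mu(\sigma)^{-1}$.

Assume from now on that $\mu(\sigma) = \infty$. Choose $a_0 \in A_M$ with
$|\alpha(a_0)|_F \neq 1$ for the roots $\alpha$ in $U_Q$, and put
$a = a_0 \, s(a_0)^{-1}$. Then $a \in A_M \cap G^1$, $a \notin M^1$, $s(a) = a^{-1}$ and
$cc(\sigma_0)(a) = 1$. After replacing $a_0$ by a power, we have $a M^1 = h^m$ with $m$
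positive and even. Define a regular function $y$ on $X_\nr(M)\sigma$ by
$y(\rho) = cc(\rho)(a)$. It satisfies
\begin{equation}\label{eq:y}
y(\sigma_0 \otimes \chi) = \chi(h)^m \qquad \text{and} \qquad y(s\rho) = y(\rho)^{-1} .
\end{equation}

\begin{thm}\label{thm:rat}
In Theorem \ref{thm:sil}.b, the numbers $q q_*$ and $q / q_*$ are rational.
\end{thm}
\begin{proof}
Take $K$ so small that $I_Q^G(\sigma)^K \neq 0$. The center of the Bernstein block of
$(M,\sigma)$ is the ring of $s$-invariant regular functions on $X_\nr(M)\sigma$
\cite[\S VI.10]{Ren}. Letting it act on the component of $1_K$ in this block, we get a
multiplicative linear map $\iota$ from this ring to $\mc H(G,K,\C)$. Put
\[
f_n = \iota(y^n + y^{-n}) \qquad \text{and} \qquad a_n = f_n(1) \qquad (n \geq 0).
\]
Let $R$ be the ring generated by the finitely many values of $\iota(1)$ and $f_1$. Then
$\iota$ maps $\Z[y + y^{-1}]$ to $\mc H(G,K,R)$. Since
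$(y^n + y^{-n})^\ell \equiv y^{n\ell} + y^{-n\ell}$ modulo $\ell\, \Z[y + y^{-1}]$,
Lemma \ref{lem:frob} gives
\begin{equation}\label{eq:gauss}
a_{n\ell} \equiv f_n^{*\ell}(1) \equiv a_n^\ell \bmod \ell R
\qquad \text{for all good } \ell .
\end{equation}

Next we compute $a_n$ with the Plancherel formula \cite[\S VIII.1]{Wal}. For
$f \in C_c^\infty(G)$, it expresses $f(1)$ as a finite sum of terms
\[
\int_{\mc O} \mathrm{tr} \big( I_P^G(\omega)(f) \big) \, \mu_{G,L}(\omega) \,
\mathrm d \omega .
\]
Here $(L,\mc O)$ is taken up to conjugacy, $\mc O$ is an orbit of square-integrable (modulo
center) $L$-representations under unitary unramified twists, and $\mathrm d\omega$ is a
nonzero invariant measure on $\mc O$. For $f = f_n$ only the orbit of $(M,\sigma_0)$ and
finitely many orbits with $L = G$ contribute. On each of the latter $y + y^{-1}$ acts by a
constant, because $a \in G^1$. On every orbit the dimension of $I_P^G(\omega)^K$ is constant.
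So there are $A_j \in \C$, $v_j \in \C^\times$ and $B > 0$, independent of $n$, with
\begin{equation}\label{eq:planch}
a_n = \sum\nolimits_j A_j (v_j^n + v_j^{-n}) +
B \int_{|z| = 1} (z^{mn} + z^{-mn}) \, \phi(z) \, \frac{\mathrm d z}{2\pi i z} .
\end{equation}
Partial fractions in the variable $z + z^{-1}$ show that, for $|z| = 1$,
\begin{gather*}
\phi(z) = 1 + \sum\nolimits_{k \in \Z} \big( b \, q^{-|k|} + b_* (-q_*)^{-|k|} \big) z^k, \\
b = \frac{q_* (1 - q^2)}{(1 + q q_*)(q + q_*)}, \qquad
b_* = \frac{q (1 - q_*^2)}{(1 + q q_*)(q + q_*)} .
\end{gather*}
As $m$ is even, \eqref{eq:planch} becomes
\[
a_n = \sum\nolimits_j A_j (v_j^n + v_j^{-n}) +
2B \big( 0^n + b \, q^{-mn} + b_* \, q_*^{-mn} \big) .
\]
Write this as $\sum_u c(u) u^n$. By \eqref{eq:gauss} and Lemma \ref{lem:kron}, all $c(u)$
are rational. In particular $2B = c(0)$ is rational. The $A_j$ cancel in the differences
$c(u) - c(u^{-1})$. Taking $u = q^{-m}$ and $u = q_*^{-m}$, we find that $b$ and $b_*$ are
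rational. (If $q = q_*$ we use that $b = b_*$, and if $q_* = 1$ we use that $b_* = 0$.)
The theorem now follows from
\[
b + b_* = \frac{1 - q q_*}{1 + q q_*} \qquad \text{and} \qquad
b - b_* = \frac{1 - q/q_*}{1 + q/q_*} . \qedhere
\]
\end{proof}

\begin{cor}\label{cor:rat}
Suppose that $\mu(\sigma) = \infty$, and let $\sigma' \in \Irr(M)$ have central character
$\gamma \circ cc(\sigma)$ for some $\gamma \in \Gal(\C/\Q)$. Then
$\nu(\sigma') - \nu(\sigma) \in \fa_G^*$.
\end{cor}
\begin{proof}
Write $\sigma = \sigma_0 \otimes \chi$. Then $\chi(h)$ is a pole of $\phi$, so it lies in
$\{q^{\pm 1}, -q_*^{\pm 1}\}$. By Theorem \ref{thm:rat} and \eqref{eq:y}, the number
$cc(\sigma)(a) = \chi(h)^m$ is rational, so it equals $cc(\sigma')(a)$. Thus
$\nu(\sigma') - \nu(\sigma)$ lies in the kernel of evaluation at $a$. As
$a \in G^1 \setminus M^1$, that kernel is the hyperplane $\fa_G^*$ of $\fa_M^*$.
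\end{proof}

\section{The action of the Galois group}\label{sec:gal}

For $\gamma \in \Gal(\C/\Q)$, let $\gamma \cdot V = \C \otimes_{\gamma,\C} V$. This is an
exact autoequivalence of the category of smooth representations. It preserves cuspidality,
applies $\gamma$ to central characters and commutes with unnormalized parabolic induction.
For a representation $\rho$ of the Levi factor $L$ of $P$ we put
\[
\gamma * \rho = \delta_P^{-1/2} \otimes \gamma \cdot (\delta_P^{1/2} \otimes \rho) ,
\]
where $\delta_P$ is the modular character. This is a group action, and
\begin{equation}\label{eq:ind}
\gamma \cdot I_P^G(\rho) \cong I_P^G(\gamma * \rho) .
\end{equation}
As $\delta_P$ has rational values, $\gamma * \rho$ is a twist of $\gamma \cdot \rho$ by a
quadratic character. It does not depend on $P$, as noted in \cite{KSV}. Indeed, for another
$P'$ with Levi factor $L$, the character $\delta_P^{1/2} \delta_{P'}^{-1/2}$ is the modulus of
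the action of $L$ on $U_P \cap U_{\overline{P'}}$, which has rational values. Consequently the
action $*$ commutes with $G$-conjugation of pairs $(L,\rho)$.

\subsection{Essentially square-integrable representations} \
\label{par:disc}

The following theorem is due to \cite{KSV}. In our proof, the contradiction at the end amounts
to a weak form of a theorem of Heiermann \cite[Corollaire 8.7]{Hei}, which we prove directly.

\begin{thm}\label{thm:disc}
If $\delta \in \Irr(G)$ is essentially square-integrable, then so is $\gamma \cdot \delta$.
\end{thm}
\begin{proof}
Consider an embedding of $\gamma \cdot \delta$ in a representation induced from an irreducible
cuspidal representation of $M$, along $Q = M U_Q$. By \eqref{eq:ind}, we can write the latter
as $\gamma * \sigma$ with $\delta \hookrightarrow I_Q^G(\sigma)$. In view of (F4), it is enough
to show that
\[
x = \big( \nu(\gamma \cdot \sigma) - \nu(\gamma \cdot \delta) \big) -
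\big( \nu(\sigma) - \nu(\delta) \big) \in \fa_M^*
\]
is zero. Note that $x$ is orthogonal to $\fa_G^*$. For a root $\alpha$ outside $M$, let
$M_\alpha \supset M$ be the Levi subgroup with $\fa_{M_\alpha}^* = \fa_M^* \cap \alpha^\perp$.
Corollary \ref{cor:rat}, applied in $M_\alpha$, shows that
\begin{equation}\label{eq:wall}
\langle \alpha, x \rangle \neq 0 \quad \Longrightarrow \quad
\mu_{M_\alpha,M}(\sigma) \neq \infty .
\end{equation}

Suppose that $x \neq 0$. Choose $x' = \pm x$ with
$\langle \nu(\sigma) - \nu(\delta), x' \rangle \leq 0$, and put
$Q' = (Q \cap M(x')) U_{Q(x')}$. This parabolic subgroup has Levi factor $M$, and $x'$ is
dominant for it. A minimal gallery from $Q$ to $Q'$ in $\fa_M^*$ only crosses walls
$\alpha^\perp$ with $\langle \alpha, x \rangle \neq 0$. By \eqref{eq:wall}, Theorem
\ref{thm:sil}.a and induction in stages, no such crossing changes the isomorphism class of the
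induced representation. Hence $\delta$ embeds in $I_{Q'}^G(\sigma)$, and $\nu(\sigma)$ is an
exponent of $r_{Q'}^G(\delta)$. Now (F4) gives
$\langle \nu(\sigma) - \nu(\delta), x' \rangle > 0$, a contradiction.
\end{proof}

\subsection{Standard modules} \
\label{par:main}

Theorem \ref{thm:disc} applies to every Levi subgroup of $G$. So
$\gamma * [L,\delta] = [L, \gamma * \delta]$ defines an action of $\Gal(\C/\Q)$ on $\mc D$.

\begin{thm}\label{thm:main}
Let $\gamma \in \Gal(\C/\Q)$.
\enuma{
\item $\gamma \cdot E(d) \cong E(\gamma * d)$ for all $d \in \mc D$.
\item If $V$ is a standard $\C G$-module, then so is $\gamma \cdot V$.
}
\end{thm}
\begin{proof}
(a) Put $V(d) = \gamma^{-1} \cdot E(\gamma * d)$. If $d = [L,\delta]$, then
$E(\gamma * d) \cong I_P^G(\gamma * \delta)$ for some $P$, so $V(d) \cong I_P^G(\delta)$ by
\eqref{eq:ind}. For $d \neq d'$, the modules $E(\gamma * d)$ and $E(\gamma * d')$ have no
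common irreducible quotient, by Lemma \ref{lem:E}.b. Hence neither do $V(d)$ and $V(d')$.
Theorem \ref{thm:rigid} says that $V(d) \cong E(d)$.

(b) Standard modules are indecomposable, by Theorem \ref{thm:A}.a. By Lemma \ref{lem:E}.a and
the Krull--Schmidt theorem, they are precisely the indecomposable summands of the $E(d)$.
Part (a) shows that $\gamma$ preserves this class.
\end{proof}

\end{document}
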